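\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\1}[1]{{\mathbf 1}\{#1\}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\am}{{\mathfrak A}}
\newcommand{\cl}{{\mathfrak C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\tell}{{\tilde\ell}}
\DeclareMathOperator{\BRI}{BRI}
\DeclareMathOperator{\hm}{hm}
\newcommand{\distTV}{\operatorname{dist}_{\mathit{TV}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}

\title{A short proof of convergence to the Brownian amoeba\\
for two-dimensional Brownian random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collin and Popov proved that the vacant component of a point~$x$ in
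two-dimensional Brownian random interlacements at level~$\alpha$ is,
after rescaling, close in total variation to the \emph{Brownian amoeba}.
We give a short proof of their theorem. It uses a construction of the
interlacements centered at~$x$, one explicit harmonic function, and the
Mecke formula. The proof also gives a better bound: the error is
$O(\alpha^{-1})$ for fixed~$x$ outside the unit disk, and
$O(\ln^{-2}|x|)$ for fixed~$\alpha$.
\end{abstract}

\section{Introduction}
\label{s_intro}

Random interlacements are Poisson clouds of doubly infinite paths.
Sznitman constructed them in dimensions $d\geq3$, first for the random
walk~\cite{S10} and then for the Brownian motion~\cite{S13}. In the
plane, recurrence forces one to condition the paths to avoid an
obstacle. The planar lattice model is due to Comets, Popov and
Vachkovskaia~\cite{CPV16}. Its Brownian version, in which the obstacle
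is the unit disk, is due to Comets and Popov~\cite{CP20}.

The trajectories of the latter model cut the plane into bounded cells.
The main result of Collin and Popov~\cite[Theorem~2.6]{CoP25} is that,
in several regimes, the cell of a given point has nearly the same shape
as the cell formed by a single trajectory. They call this shape the
Brownian amoeba, and trace it back to Werner's work~\cite{W94} on the
complement of one Brownian path. For the cell of the origin their proof
is short, because the model is defined by decomposing each trajectory at
its point closest to the origin. The work lies in treating a point~$x$
outside the unit disk. There they use two-sided asymptotics for
capacities, hitting probabilities and conditional entrance measures, and
they couple two conditioned diffusions excursion by excursion. We know
of no other earlier proof.

In this paper we prove the same theorem, with a smaller error term,
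without that coupling and without any estimate of an entrance measure.
There are two observations behind this. First, the model can be built
around~$x$ \emph{exactly}: one centers a scale-invariant cloud of
trajectories at~$x$ and deletes those that meet the unit disk. Before
the deletion, each trajectory forms a true rescaled amoeba around~$x$.
Second, to bound a total variation distance it is enough to bound one of
the two laws from below. So we only need lower bounds on the
probabilities that a given trajectory is not deleted and that nothing
else enters its cell. Both come from the same harmonic function.

Several ingredients have their origin in earlier work. The construction
around~$x$ is a relative of the conditional translation invariance
of~\cite{CPV16,CP20}, and of the description of the model by loops
through infinity in~\cite{CP20}. Controlling the size of the amoeba by
loops in successive annuli is an idea used in~\cite{W94,CoP25}, and our
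treatment of the cell of the origin is the one of~\cite{CoP25}. Our
harmonic function involves the Green function of the exterior of the
disk, which also underlies the martingales
of~\cite[Section~3.1]{CoP25}. No result of~\cite{CoP25} is used below.
Apart from the definition of the interlacements, all that we need to
know about them is the formula~\eqref{eq_vacant} for the probability
that a set is vacant.

\section{Definitions and results}
\label{s_def}

We work in the complex plane. The closed disk with center~$x$ and
radius~$r$ is~$\B(x,r)$, and $\B(r)=\B(0,r)$. Let~$W$ be the planar
Brownian motion. Let~$\hW$ be the Brownian motion conditioned to
avoid~$\B(1)$, that is, the Doob transform by $\ln|\cdot|$ of~$W$ killed
on~$\B(1)$. It can also be started on~$\partial\B(1)$, and it then stays
outside~$\B(1)$ at all positive times; see \cite[Section~2.1]{CP20}.

\begin{df}
A \emph{Wiener moustache}~$\eta$ consists of two copies of~$\hW$, its
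\emph{branches}, which start at the same uniform point
of~$\partial\B(1)$ and are independent given that point. We also
write~$\eta$ for the union of their ranges. The \emph{Brownian amoeba}
$\am=\am(\eta)$ is the component of $\C\setminus\eta$ that
contains~$0$.
\end{df}

\begin{df}
For $\alpha>0$, let~$\Pi$ be a Poisson process of pairs $(\rho,\eta)$,
$\rho>0$, with intensity
$2\alpha\rho^{-1}d\rho\otimes\mathrm{Law}(\eta)$. The \emph{Brownian
random interlacements} at level~$\alpha$ are the random closed set
\[
 \BRI(\alpha)=\bigcup_{(\rho,\eta)\in\Pi,\ \rho\geq1}\rho\eta .
\]
\end{df}

Let $\Phi_x(\alpha)$ be the distance from~$x$ to~$\BRI(\alpha)$, and
let~$\cl_x(\alpha)$ be the component of $\C\setminus\BRI(\alpha)$ that
contains~$x$. As usual, the space of closed sets~$F$ carries the
$\sigma$-field generated by the events $\{F\cap A=\emptyset\}$ with~$A$
compact, and open sets are identified with their complements. These
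events form a $\pi$-system, so their probabilities determine the law
of~$F$. The total variation distance can be written as
\begin{equation}
\label{eq_TV}
 \distTV(X,Y)=\sup_S\big(\IP[Y\in S]-\IP[X\in S]\big),
\end{equation}
where~$S$ runs over measurable sets. No absolute value is needed,
since~$S$ can be replaced by its complement.

\begin{theo}
\label{t_main}
There is an absolute constant~$\kappa$ such that, for all $\alpha>0$,
\begin{itemize}
\item[(i)] the cell of the origin satisfies
\[
 \distTV\Big(\frac{\cl_0(\alpha)}{\Phi_0(\alpha)},\am\Big)
 \leq 2\kappa\alpha;
\]
\item[(ii)] for every~$x$ with $|x|>1$,
\begin{equation}
\label{eq_main}
 \distTV\Big(\frac{\cl_x(\alpha)-x}{\Phi_x(\alpha)},\am\Big)
 \leq \frac{20\kappa}{\alpha\ln^2|x|}
 +\exp\Big(-\frac{\alpha\ln^2|x|}{2\ln(8|x|)}\Big).
\end{equation}
\end{itemize}
\end{theo}

Let us check that this contains Theorem~2.6 of~\cite{CoP25}. Part~(i) is
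the same. In part~(ii), that theorem assumes $\alpha\ln^2|x|\geq2$ and
gives the bound
\begin{equation}
\label{eq_old}
 c_2\,\frac{\tell_x\ln^3(\alpha\ln^2|x|)}{\alpha\ln^2|x|}.
\end{equation}
Here $\tell_x=|\ell_x|\vee1$, and~$\ell_x$ is the mean of $\ln|x-z|$
when~$z$ is the point at which~$W$, started at~$x$, enters~$\B(1)$.
Since $\ell_x\geq\ln(|x|-1)$, we have $|x|\leq2e^{\tell_x}$, and so
$\ln(8|x|)\leq4\tell_x$. As $e^{-y}\leq1/y$, the right-hand side
of~\eqref{eq_main} is at most
$(20\kappa+8)\tell_x/(\alpha\ln^2|x|)$. This gives~\eqref{eq_old} with
$c_2=(20\kappa+8)/\ln^32$.

In the three regimes singled out in~\cite{CoP25}, the
bound~\eqref{eq_main} is
\begin{itemize}
\item $O(\frac1\alpha)$ instead of $O(\frac{\ln^3\alpha}{\alpha})$, for
fixed~$x$ and $\alpha\to\infty$;
\item $O(\frac{1}{\ln^2|x|})$ instead of
$O(\frac{(\ln\ln|x|)^3}{\ln|x|})$, for fixed~$\alpha$ and
$|x|\to\infty$;
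\item $O(\frac{1}{\alpha(|x|-1)^2})$ as $|x|\downarrow1$, so that
$\alpha(|x|-1)^2\to\infty$ is enough for convergence.
\end{itemize}
We do not claim that these rates are optimal.

Section~\ref{s_aux} lists the standard facts that we use and contains
three lemmas. Theorem~\ref{t_main} is deduced from them in
Section~\ref{s_proof}.

\section{Auxiliary facts}
\label{s_aux}

We start with the basic properties of~$\hW$; see
\cite[Section~2.1]{CP20}. Up to the exit time~$\tau$ from a bounded
domain whose closure avoids~$\B(1)$, the law of~$\hW$ has density
$\ln|W_\tau|/\ln|W_0|$ with respect to that of~$W$. Consequently, if~$g$
is harmonic in an open subset of $\C\setminus\B(1)$, then
$g(\hW)/\ln|\hW|$ is a local martingale until~$\hW$ leaves that subset.
Also, $|\hW_t|\to\infty$ a.s., and
\begin{equation}
\label{eq_return}
 \IP_w\big[\hW\text{ hits }\B(r)\big]=\frac{\ln r}{\ln|w|},
 \qquad 1<r\leq|w|.
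\end{equation}

For a compact set~$K$ that contains a disk, let~$\lambda(K)$ be the
logarithm of its logarithmic capacity, and let~$\hm_K$ be its harmonic
measure from infinity. We use three classical properties
\cite[Chapters~3--5]{R95}:
\begin{gather}
 \lambda(K)=\int\ln|z|\,d\hm_K(z)\quad\text{if }K\supset\B(1),
 \label{eq_cap_hm}\\
 \lambda(x+bK)=\lambda(K)+\ln b\quad (b>0),\qquad
 \lim_{b\downarrow0}\lambda\big(K\cup\B(x,b)\big)=\lambda(K).
 \label{eq_cap_prop}
\end{gather}
(The limit holds because capacity is continuous along decreasing compact
sets and is unchanged by adding a point.) In particular,
$\lambda(\B(1))=0$. The capacity used in~\cite{CP20,CoP25}
is~$\frac2\pi\lambda$, so Proposition~2.11 of~\cite{CP20} reads
\begin{equation}
\label{eq_vacant}
 \IP\big[A\cap\BRI(\alpha)=\emptyset\big]
 =\exp\big(-2\alpha\lambda(A\cup\B(1))\big)
 \quad\text{for every compact }A.
\end{equation}

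Finally, the Mecke formula \cite[Theorem~4.1]{LP18} says that a Poisson
process~$\Pi$ with diffuse $\sigma$-finite intensity~$\mu$ satisfies,
for every measurable $H\geq0$,
\begin{equation}
\label{eq_Mecke}
 \IE\sum_{p\in\Pi}H(p,\Pi\setminus\{p\})=\int\IE H(p,\Pi)\,\mu(dp).
\end{equation}

\subsection{Building the interlacements around another point}

Fix $x\in\C$. To every $(\rho,\eta)\in\Pi$, including those with
$\rho<1$, attach the trajectory $x+\rho\eta$. Its distance from~$x$
is~$\rho$. Call it \emph{retained} if it does not meet~$\B(1)$.

\begin{lem}
\label{l_center}
The union of the retained trajectories has the law of~$\BRI(\alpha)$.
\end{lem}

\begin{proof}
Let $K\supset\B(x,b)$ be compact. Apply~\eqref{eq_vacant} to $(K-x)/b$,
and use~\eqref{eq_cap_prop} and the scale invariance
of~$\rho^{-1}d\rho$. This shows that the (Poisson) number of
trajectories with $\rho\geq b$ that meet~$K$ has mean
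$2\alpha(\lambda(K)-\ln b)$.

Now let~$A$ be compact. By subtracting two such means, we see that the
mean number of trajectories that meet~$A$ but not $\B(1)\cup\B(x,b)$ is
\[
 2\alpha\lambda\big(A\cup\B(1)\cup\B(x,b)\big)
 -2\alpha\lambda\big(\B(1)\cup\B(x,b)\big).
\]
Let $b\downarrow0$. By monotone convergence and~\eqref{eq_cap_prop}, the
number of retained trajectories that meet~$A$ is Poisson with the finite
mean $2\alpha\lambda(A\cup\B(1))$. So the retained trajectories form a
locally finite family, and their union is a closed set that
satisfies~\eqref{eq_vacant}. This determines its law.
\end{proof}

\subsection{Approximating the amoeba by stopping the branches}

For $t>0$, stop each branch of a moustache~$\eta$ when it first
reaches~$\partial\B(e^t)$. Let~$\F_t$ be the $\sigma$-field generated by
the stopped branches, and let~$\am_t$ be the component of~$0$ in the
complement of their ranges. Given~$\F_t$, the branches continue as
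independent copies of~$\hW$. Define
\[
 N=N(\eta)=\min\big\{n\in\{1,2,\dots\}:\am_n\text{ is bounded}\big\},
 \qquad \kappa=\IE N.
\]
This is the constant of Theorem~\ref{t_main}. Note that~$N$ is a
stopping time for~$(\F_t)$. The sets~$\am_t$ decrease in~$t$, and the
unbounded connected set $\C\setminus\B(e^n)$ is either contained
in~$\am_n$ or disjoint from it. Therefore
\begin{equation}
\label{eq_inside}
 \am\subset\am_t\subset\B(e^N)\quad\text{for }t\geq N.
\end{equation}

\begin{lem}
\label{l_stop}
We have $\kappa<\infty$, and $\IP[\am_t\neq\am]\leq2\kappa/t$ for all
$t>0$.
\end{lem}

\begin{proof}
Start~$W$ on $\partial\B(e^n)$, $n\geq1$, and stop it on leaving the
annulus $\{e^{n-1/2}<|z|<e^{n+1/2}\}$. Its range separates~$0$
from~$\infty$ with a probability $q>0$ which, by scaling and rotation,
depends neither on~$n$ nor on the starting point. For~$\hW$ this
probability is at least~$q/2$, since the density is at least
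$(n-\frac12)/n$. Hence $\IP[N>n+1]\leq(1-q/2)\IP[N>n]$, and
$\kappa<\infty$.

On $\{N\leq t\}$, by~\eqref{eq_inside}, we can have $\am_t\neq\am$ only
if a branch hits~$\B(e^N)$ after it was stopped. So~\eqref{eq_return}
gives $\IP[\am_t\neq\am\mid\F_t]\leq2N/t$ on this event. On $\{N>t\}$
the same inequality is trivial. Now take expectations.
\end{proof}

\subsection{A harmonic function: capacity and escape probability}

Fix~$x$ with $|x|>1$, and put
\[
 L=\ln|x|,\qquad u_0=4\ln(8|x|),\qquad
 r_u=(|x|^2-1)e^{-u},\qquad D_u=\B(x,r_u).
\]
Thus the map $w\mapsto x+r_uw$ sends $\B(e^t)$ onto~$D_{u-t}$.

\begin{lem}
\label{l_harmonic}
Let $u\geq u_0$, $1\leq n\leq u/12$, and $K=\B(1)\cup D_{u-n}$. Then
$D_{u/2}$ is disjoint from~$\B(1)$, and
\begin{align}
 \lambda(K)&\leq\frac{L^2}{u}\Big(1+\frac{6n}{u}\Big),
 \label{eq_cap_bound}\\
 \IP_w\big[x+r_u\hW\text{ never hits }K\big]
 &\geq\frac Lu\Big(1-\frac{12n}{u}\Big)
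 \quad\text{if }|w|=e^{u/2}.
 \label{eq_escape_bound}
\end{align}
\end{lem}

\begin{proof}
Define
\[
 G(z)=\ln\frac{|\bar xz-1|}{|z-x|},\qquad
 f(z)=\ln|z|-\frac Lu\Big(1+\frac{6n}{u}\Big)G(z).
\]
Both functions are harmonic outside $\B(1)\cup\{x\}$ and vanish
on~$\partial\B(1)$, and $G(z)\to L$ as $z\to\infty$.

We first evaluate them near~$x$. Let $z\in\partial D_v$ with
$v\geq u/2$, and put $\xi=\bar x(z-x)/(|x|^2-1)$. Then
\[
 G(z)=v+\ln|1+\xi|,\qquad \ln|z|=L+\ln\big|1+(1-e^{-2L})\xi\big|.
\]
Since $e^{u/4}\geq8|x|$ and $e^{u/4}\geq u/2$, we have
$|\xi|=|x|e^{-v}\leq\frac{1}{4u}$. Using $1-e^{-2L}\leq2L$, and
$\big|\ln|1+\zeta|\big|\leq2|\zeta|$ for $|\zeta|\leq\frac12$, we get
\[
 |G(z)-v|\leq1,\qquad \big|\ln|z|-L\big|\leq L/u.
\]
In particular $\ln|z|>0$ on~$D_{u/2}$, which is the first claim. The
choices $v=u-n$ and $v=u/2$ give (note that $u-n-1\geq u/2$)
\begin{align}
 \tfrac uLf&\leq u+1-\big(1+\tfrac{6n}u\big)(u-n-1)\leq 2-2n\leq0
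 &&\text{on }\partial D_{u-n},\nonumber\\
 \tfrac uLf&\geq u-1-\big(1+\tfrac{6n}u\big)\big(\tfrac u2+1\big)
 \geq\tfrac u2-6n
 &&\text{on }\partial D_{u/2}.\label{eq_f_start}
\end{align}
Thus $f\leq0$ on all of~$\partial K$.

The function~$G$ is bounded and harmonic outside~$K$, and continuous up
to~$\partial K$, so $\int G\,d\hm_K=G(\infty)=L$. Integrating the
inequality $f\leq0$ against~$\hm_K$ and using~\eqref{eq_cap_hm}, we
obtain~\eqref{eq_cap_bound}.

Next, let $M=f(x+r_u\hW)/\ln|\hW|$, stopped when $x+r_u\hW$ hits~$K$.
This is a local martingale. It is bounded, because its denominator is at
least~$n$ and $f(x+r_uz)/\ln|z|\to1$ as $z\to\infty$. Its limit is at
most~$0$ if~$K$ is hit, and equals~$1$ otherwise, by transience. The
probability in~\eqref{eq_escape_bound} is therefore at least
$M_0=\frac2uf(x+r_uw)$, and~\eqref{eq_f_start} completes the proof.
\end{proof}

\section{Proof of the main result}
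\label{s_proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
We begin with part~(i). Let $(\rho_1,\eta_1)$ and $(\rho_2,\eta_2)$ be
the points of~$\Pi$ with the smallest and the second smallest
$\rho\geq1$. Then $\Phi_0(\alpha)=\rho_1$, and $\ln(\rho_2/\rho_1)$ is
exponential with rate~$2\alpha$ and independent of the
moustache~$\eta_1$. If it exceeds~$N(\eta_1)$, then by~\eqref{eq_inside}
no other trajectory meets $\rho_1\am(\eta_1)$, so
$\cl_0(\alpha)/\Phi_0(\alpha)=\am(\eta_1)$. The probability that it does
not exceed~$N(\eta_1)$ is $\IE(1-e^{-2\alpha N})\leq2\kappa\alpha$.

For part~(ii), we realize $\BRI(\alpha)$ as in Lemma~\ref{l_center}, and
write
\[
 X=\frac{\cl_x(\alpha)-x}{\Phi_x(\alpha)},\qquad a=2\alpha L^2 .
\]
The substitution $\rho=r_u$ turns~$\Pi$ into a Poisson process of pairs
$(u,\eta)$, $u\in\R$, with intensity
$2\alpha\,du\otimes\mathrm{Law}(\eta)$. Call a pair $(u,\eta)$
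\emph{good} if
\begin{itemize}
\item $u\geq u_0$ and $N=N(\eta)\leq u/12$;
\item after first reaching~$\partial D_{u/2}$, neither branch of
$x+r_u\eta$ hits $\B(1)\cup D_{u-N}$.
\end{itemize}
The trajectory of a good pair is retained, since $D_{u/2}$ is disjoint
from~$\B(1)$. Call a point of~$\Pi$ \emph{decisive} if it is good and no
other retained trajectory meets~$D_{u-N}$.

The trajectory of a decisive point is strictly closer to~$x$ than all
the other retained ones. So there is at most one decisive point, and if
$(u,\eta)$ is decisive then $\Phi_x(\alpha)=r_u$. Moreover, the cell
$x+r_u\am_{u/2}$ formed by its stopped branches lies in~$D_{u-N}$,
by~\eqref{eq_inside}. It is therefore met neither by the rest of these
branches nor by another retained trajectory, which means that
$X=\am_{u/2}$.

Let~$S$ be a measurable set of shapes. By the above, $\IP[X\in S]$ is at
least the mean number of decisive points with $\am_{u/2}\in S$. We
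compute this mean by~\eqref{eq_Mecke}, Lemma~\ref{l_center}
and~\eqref{eq_vacant}:
\begin{equation}
\label{eq_lower}
 \IP[X\in S]\geq\int_{u_0}^\infty 2\alpha\,
 \IE\Big(\1{\am_{u/2}\in S,\ (u,\eta)\text{ is good}}\,
 e^{-2\alpha\lambda(\B(1)\cup D_{u-N})}\Big)\,du .
\end{equation}

Fix $u\geq u_0$ and condition on~$\F_{u/2}$. This determines~$\am_{u/2}$,
the event $\{N\leq u/12\}$, and the value of~$N$ on that event. On that
event we apply~\eqref{eq_escape_bound} to each of the two branches,
and~\eqref{eq_cap_bound} to the exponent:
\begin{align*}
 2\alpha\,\IP\big[(u,\eta)\text{ is good}\mid\F_{u/2}\big]\,
 e^{-2\alpha\lambda(\B(1)\cup D_{u-N})}
 &\geq\frac{a}{u^2}\Big(1-\frac{12N}{u}\Big)^2
   \exp\Big(-\frac au-\frac{6aN}{u^2}\Big)\\
 &\geq\frac{a}{u^2}\,e^{-a/u}
   \Big(1-\frac{24N}{u}-\frac{6aN}{u^2}\Big).
\end{align*}
The last expression is negative when $N>u/12$, so it is a lower bound in
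that case too. By Lemma~\ref{l_stop},
$\IP[\am_{u/2}\in S]\geq\IP[\am\in S]-4\kappa/u$. Hence the integrand
in~\eqref{eq_lower} is at least
\[
 \frac{a}{u^2}\,e^{-a/u}
 \Big(\IP[\am\in S]-\frac{28\kappa}{u}-\frac{6a\kappa}{u^2}\Big).
\]
With the change of variables $y=a/u$, we arrive at
\[
 \IP[X\in S]
 \geq\int_0^{a/u_0}e^{-y}
   \Big(\IP[\am\in S]-\frac\kappa a\,(28y+6y^2)\Big)\,dy
 \geq\IP[\am\in S]-e^{-a/u_0}-\frac{40\kappa}{a}.
\]
In view of~\eqref{eq_TV} and the values of~$a$ and~$u_0$, this
is~\eqref{eq_main}.
\end{proof}

\end{document}
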